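\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cO}{\widehat{\mathcal{O}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\usigma}{\underline{\sigma}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
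\DeclareMathOperator{\Der}{Der}

\title{A density theorem beyond the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snowden showed that a non-degenerate tensor of any type on an infinite dimensional space has a symmetry object whose representation theory resembles that of the orthogonal group. We prove a converse. Consider any group or Lie algebra of operators on a space of countably infinite dimension, over an algebraically closed field of characteristic~0. Suppose that, for each $n$, its orbits on linearly independent $n$-tuples have bounded codimension. We show that it then determines a non-degenerate family of tensors, and approximates all isometries of this family. In particular, the largest codimension is exactly the dimension of a polynomial functor evaluated on an $n$-dimensional space. For Lie algebras this is an analog of Jacobson's density theorem. As applications, we show that tensor powers have finite length and find their constituents, characterize the classical Lie algebras, prove a simplicity theorem, and describe the strictly minimal linearly oligomorphic groups.
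\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An associative algebra of operators that is doubly transitive on a vector space is $n$-transitive for all $n$: this is Jacobson's density theorem \cite{Ja}. For Lie algebras and groups there is more room. The orthogonal group of an infinite dimensional space misses being $n$-transitive by just $\binom{n+1}{2}$ parameters, the entries of the Gram matrix. The work of Snowden \cite{Sn} and Harman--Snowden \cite{HS1} shows that forms of higher degree behave in the same way. For instance, there is a cubic form whose isometry group misses being $n$-transitive by $\binom{n+2}{3}$ parameters.

These theories begin with a tensor and produce a group. In this paper, we begin with an arbitrary group or Lie algebra that is $n$-transitive up to finitely many parameters for each $n$, and produce the tensors. Thus the objects introduced in \cite{Sn} account for every action of this kind.

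\subsection{Almost dense Lie algebras}

Throughout, $k$ is an algebraically closed field of characteristic~0 and $V=\bigcup_{N \ge 1} k^N$. An \emph{$n$-frame} is a linearly independent tuple $x \in V^n$. For a Lie subalgebra $\fg \subset \End(V)$, put
\[
\fg x=\{(\xi x_1, \ldots, \xi x_n) : \xi \in \fg\}, \qquad \delta_{\fg}(n)=\sup_x \dim (V^n/\fg x),
\]
where the supremum is over $n$-frames. We say that $\fg$ is \emph{almost dense} if $\delta_{\fg}(n)$ is finite for all $n$. Density in Jacobson's sense is the case $\delta_{\fg}=0$.

Let $\usigma=[\sigma_1, \sigma_2, \ldots]$ be a finite or infinite tuple of non-empty partitions, and let $\bS_{\usigma}=\bigoplus_i \bS_{\sigma_i}$ be the corresponding sum of Schur functors. We call $\usigma$ \emph{locally finite} if $\bS_{\usigma}(k^n)$ is finite dimensional for all $n$. A \emph{$\usigma$-form} on $V$ is a linear map $\omega \colon \bS_{\usigma}(V) \to k$. Each $x \in V^n=\Hom(k^n,V)$ pulls $\omega$ back to a $\usigma$-form $x^*\omega$ on $k^n$. We say that $\omega$ is \emph{non-degenerate} if, for all $n$, every $\usigma$-form on $k^n$ is obtained in this way from a frame.

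Let $E \subset V$ be a finite dimensional subspace, with inclusion map $i$. We call $E$ \emph{isotropic} if $i^*\omega=0$. We call a linear map $\alpha \colon E \to V$ an \emph{infinitesimal isometry} if $(i+t\alpha)^*\omega=i^*\omega$ modulo $t^2$. Here is our main theorem.

\begin{theorem}[Density theorem] \label{thm:lie}
Let $\fg \subset \End(V)$ be an almost dense Lie algebra. Then there is a locally finite tuple $\usigma$ and a non-degenerate $\usigma$-form $\omega$ on $V$ such that:
\begin{enumerate}
\item For every finite dimensional $E \subset V$, every infinitesimal isometry $E \to V$ is the restriction of an element of $\fg$.
\item If $E$ is isotropic then, conversely, every element of $\fg$ restricts to an infinitesimal isometry on $E$.
\item We have $\delta_{\fg}(n)=\dim \bS_{\usigma}(k^n)$ for all $n$.
\end{enumerate}
\end{theorem}

Any Lie algebra satisfying (a) is almost dense, so the theorem characterizes this class. Its hypothesis is pure linear algebra: $\fg$ is not assumed to be algebraic or locally finite, or to contain operators of finite rank. The tuple $\usigma$, which we call the \emph{type} of $\fg$, is canonically attached to $\fg$, as is the set of isotropic subspaces. Every finite tuple occurs as a type (Proposition~\ref{prop:exist}).

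Let $\overline{\fg}$ be the \emph{closure} of $\fg$: it consists of the operators that agree with an element of $\fg$ on each finite dimensional subspace. Part (a) implies that $\overline{\fg}$ contains the Lie algebra $\Der(V,\omega)$ of all operators that annihilate $\omega$. The smallest types give the classical Lie algebras.

\begin{corollary} \label{cor:classical}
Suppose $\fg$ acts irreducibly on $V$ and $\delta_{\fg}(n)<n(n-1)$ for all large $n$. Then $\overline{\fg}$ is $\End(V)$, or an orthogonal or symplectic Lie algebra, or the sum of one of the latter with the scalars.
\end{corollary}

The bound is sharp, as one sees from the type $[(1,1),(1,1)]$.

\subsection{Almost dense groups}

A \emph{polynomial function} on $V^n$ is a finite sum of functions obtained by restricting multilinear forms to the diagonal. These functions define a Zariski topology, and the \emph{codimension} of a subset of $V^n$ is the height of its ideal. For an arbitrary subgroup $G \subset \Aut(V)$, let $\delta_G(n)$ be the supremum of the codimensions of the orbits of $n$-frames. We say that $G$ is \emph{almost dense} if $\delta_G(n)$ is finite for all $n$.

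\begin{theorem} \label{thm:group}
Let $G \subset \Aut(V)$ be an almost dense group. Then there is a locally finite tuple $\usigma$ and a non-degenerate $\usigma$-form $\omega$ on $V$ such that:
\begin{enumerate}
\item If $x$ and $y$ are $n$-frames with $x^*\omega=y^*\omega$ then $y$ is in the Zariski closure of $Gx$.
\item The group $G$ permutes the isotropic subspaces.
\item We have $\delta_G(n)=\dim \bS_{\usigma}(k^n)$ for all $n$.
\end{enumerate}
\end{theorem}

Part (a) says, in effect, that the Zariski closure of $G$ contains the generalized stabilizer $\Gamma_{\omega}$ of \cite{Sn}. One cannot expect $G$ to fix $\omega$, even up to linear substitutions among its components. In Example~\ref{ex:harmonic}, a cubic form is needed, but it is preserved only modulo multiples of a quadratic form.

\subsection{Representations}

Let $V^{[d]} \subset V^{\otimes d}$ be the space of \emph{traceless tensors}, the common kernel of all contractions with components of $\omega$. For a partition $\lambda$ of $d$, let $L_{\lambda} \subset \bS_{\lambda}(V)$ be the multiplicity space of the Specht module $S^{\lambda}$ in $V^{[d]}$.

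\begin{theorem} \label{thm:rep}
Let $H$ be an almost dense group or Lie algebra of type $\usigma$.
\begin{enumerate}
\item Each $V^{\otimes d}$ has finite length as an $H$-module.
\item Each $L_{\lambda}$ is a simple $H$-submodule of $\bS_{\lambda}(V)$.
\item Each simple constituent of $V^{\otimes d}$ has the form $\rho \otimes L_{\lambda}$ with $\rho$ finite dimensional.
\item If $\usigma$ is finite then $V^{\otimes d}$ has length $(d!)^{1-1/r} e^{O(d)}$, where $r=\max(2, \max_i |\sigma_i|)$.
\end{enumerate}
\end{theorem}

Weyl's construction is therefore a consequence of transitivity alone.

\subsection{Simplicity}

For finite $\usigma$, Harman and Snowden \cite{HS1} construct a universal homogeneous space $V_{\usigma}$ with a $\usigma$-form. They ask what the Lie algebra of its automorphism group $G_{\usigma}$ looks like, and whether $G_{\usigma}$ is close to simple. We treat the infinitesimal version. Let $\fg_{\usigma}$ be the derivation algebra of $V_{\usigma}$.

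\begin{theorem} \label{thm:simple}
Let $\fg$ be an almost dense Lie algebra that acts irreducibly on $V$. Then every ideal of $\fg$ containing a non-scalar operator is almost dense, of the same type as $\fg$. If $\usigma$ is finite and non-empty, with $|\sigma_i| \ge 2$ for all $i$, then every non-zero ideal of $\fg_{\usigma}$ has closure $\fg_{\usigma}$.
\end{theorem}

\subsection{Linearly oligomorphic groups}

Following \cite{HS1}, a group $G \subset \Aut(V)$ is \emph{linearly oligomorphic} if for each $n$ there is a finite dimensional subspace of $V$ containing a translate of every $n$-dimensional subspace. We say that $G$ is \emph{strictly minimal} if, for every finite dimensional $E \subset V$, the pointwise stabilizer $G_E$ is linearly oligomorphic, and every $G_E$-stable subspace of $V$ is contained in $E$ or has finite codimension. The model for this definition is $G_{\usigma}$.

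\begin{theorem} \label{thm:olig}
Suppose $k$ is uncountable. Then every strictly minimal linearly oligomorphic group is almost dense, and so is described by Theorems~\ref{thm:group} and~\ref{thm:rep}.
\end{theorem}

This can be compared with the classification of strictly minimal $\omega$-categorical structures due to Zilber and Cherlin (see \cite{CHL}). It does not cover all linearly oligomorphic groups: $\Aut(V) \times \GL_2$ acting on $V \otimes k^2$ is linearly oligomorphic but not almost dense.

\subsection{The method}

Polynomial functions on $V^n$ form a polynomial ring in uncountably many variables, by a theorem of Erman--Sam--Snowden \cite{ESS}. An orbit of finite codimension can be defined using finitely many of these variables, but there is no preferred choice. We show that every minimal choice generates the same ideal, which is therefore invariant. We then show that one choice can be made for all orbits simultaneously. This proves Theorem~\ref{thm:group}.

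For a Lie algebra, this argument sees only the Zariski closures of the orbits, which can be larger than the orbits. To get exact density, we cut out each formal orbit by formal invariants of a longer frame, and prove that these are power series in the components of $\omega$.

\subsection{Relation to previous work}

\begin{itemize}
\item The papers \cite{Sn,HS1,HS2,DS} construct the symmetry objects of tensors and study their representations and invariants. Our results go in the opposite direction. Theorem~\ref{thm:rep} is deduced from the main results of \cite{Sn}.
\item Writing polynomials in terms of a few forms of high strength is the idea of Ananyan--Hochster \cite{AH}, used here in the form given by \cite{ESS}. Its version for tensors appears in \cite{BDDE,BDES}. Our minimal supports are close in spirit to the typical morphisms of \cite{BDES}.
\item Baranov \cite{Ba} classified the simple Lie algebras of finite rank operators; in infinite dimensions only classical ones occur. Penkov--Serganova \cite{PS} showed that dense subalgebras of infinite classical Lie algebras have the same tensor modules as the ambient algebra. Corollary~\ref{cor:classical} gives a numerical criterion for such density.
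\end{itemize}

\subsection{Open questions}

\begin{enumerate}
\item Can one describe the linearly oligomorphic groups that are not strictly minimal?
\item Suppose $V$ is a representation of a group and $V^{\otimes d}$ has length $(d!)^{\alpha+o(1)}$ with $\alpha<1$. Must $\alpha$ have the form $1-1/r$, as in Theorem~\ref{thm:rep}(d)?
\end{enumerate}

\subsection{Outline}

In \S\ref{s:bg} we discuss polynomial functions and the ideals of orbits. In \S\ref{s:support} we construct $\omega$ and prove Theorem~\ref{thm:group}. The density theorem is proved in \S\ref{s:lie}, and Theorem~\ref{thm:rep} in \S\ref{s:rep}. The remaining applications are in \S\ref{s:app}.

\section{Polynomial functions and orbits} \label{s:bg}

In this section, we relate tensors to variables, and show that an orbit of finite codimension has a finitely generated ideal.

\subsection{Polynomial functions}

Let $P_n=\bigoplus_{d \ge 0} \Sym^d(V^n)^*$ be the ring of polynomial functions on $V^n$, and let $P=\bigcup_n P_n$. The group $\GL_n$ acts on $V^n=\Hom(k^n,V)$ through $k^n$. In this way $P$ is an algebra in the category of polynomial representations of $\GL=\bigcup_n \GL_n$. The group $\Aut(V)$ and the Lie algebra $\End(V)$ also act on $P$, by automorphisms and derivations that preserve degrees and commute with $\GL$.

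We identify polynomial representations of $\GL$ with polynomial functors. For such an object $M$, we write $M_n$ for its value on $k^n$ and $M_{\le d}$ for its part of degree $\le d$. We also put $V_N=k^N$. The Cauchy formula gives
\begin{equation} \label{eq:cauchy}
P_n=\bigoplus_{\lambda} \bS_{\lambda}(V)^* \otimes \bS_{\lambda}(k^n).
\end{equation}
Let $Q=P_+/P_+^2$. We need the following results of \cite{ESS} (Theorems~1.1 and~1.2, Proposition~3.2, and \S 5).

\begin{theorem} \label{thm:ess}
The following statements hold.
\begin{enumerate}
\item Homogeneous elements of $P_n$ that lift a basis of $Q_n$ freely generate $P_n$.
\item A prime ideal of finite height in $P_n$ is finitely generated.
\item A finite homogeneous regular sequence in $P_n$ restricts to a regular sequence on $V_N^n$ for all $N \gg 0$.
\end{enumerate}
\end{theorem}

We call the members of a generating set as in (a) \emph{variables}.

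\begin{lemma} \label{lem:onto}
Let $U$ be a finite set of variables of $P_n$. For $N \gg 0$, the map $V_N^n \to k^U$ is flat, and each of its fibers contains a frame.
\end{lemma}

\begin{proof}
A homogeneous regular sequence defines a flat surjective map. The fibers have codimension $|U|$, while the linearly dependent tuples have codimension $N-n+1$.
\end{proof}

\begin{lemma} \label{lem:height}
Let $I$ be an ideal of $P_n$. Suppose that for all $N \gg 0$ its zero locus in $V_N^n$ has a component of codimension $\le c$. Then $I$ has height $\le c$.
\end{lemma}

\begin{proof}
For a finite set $U$ of variables, let $X_U \subset k^U$ be the zero locus of $I \cap k[U]$. By flatness, the codimension $e$ of $X_U$ is at most $c$. Choose $U$ so that $e$ is maximal and, subject to this, the number of components of codimension $e$ is minimal. For $U' \supset U$, the set $X_{U'}$ lies in the cylinder over $X_U$, and so it must contain the cylinder over each of these components. The prime ideal of any one of them thus extends to a prime of $P_n$ of height $e$ that contains $I$.
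\end{proof}

\subsection{Coordinate subalgebras}

A \emph{space of variables} is a $\GL$-subrepresentation $Y \subset P_+$ that maps injectively to $Q$. We call $A=k[Y]$ a \emph{coordinate subalgebra}, and write $\Sigma(A)$ for the image of $Y$ in $Q$. We say $A$ is \emph{finite} if $Y$ has finite length. By semi-simplicity, there is a subrepresentation $Z \subset P_+$ such that $Y \oplus Z \to Q$ is an isomorphism. Then $P=A \otimes k[Z]$ by Theorem~\ref{thm:ess}. We call $Z$ a \emph{complement}, and use weight bases of $Y_n$ and $Z_n$ as the variables of $P_n$. If $A' \subset A$ are coordinate subalgebras then $\Sigma(A') \subset \Sigma(A)$, and $A=A' \otimes k[W]$ with $W \cong \Sigma(A)/\Sigma(A')$.

By \eqref{eq:cauchy}, an isomorphism $\bS_{\usigma} \cong Y$ determines a $\usigma$-form $\omega$ on $V$, and the evaluation map $V^n \to Y_n^*$ is $x \mapsto x^*\omega$. If $\usigma$ is locally finite then $\omega$ is non-degenerate, by Lemma~\ref{lem:onto}.

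We say that $A$ \emph{supports} an ideal $I \subset P_n$ if $I$ is generated by $I \cap A_n$, that is, if
\[
I=(I \cap A_n) \otimes k[Z_n].
\]
This formula shows that the class of ideals supported by $A$ is closed under arbitrary intersections, under the action of $\GL_n$, and under contraction from $P_n$ to $P_m$ for $m \le n$. Every finitely generated ideal has a finite support.

\subsection{Orbit ideals}

Let $H$ be a subgroup of $\Aut(V)$ or a Lie subalgebra of $\End(V)$. For $x \in V^n$, let $\fm_x \subset P_n$ be the ideal of functions vanishing at $x$, and let $I_x$ be the largest $H$-stable ideal contained in $\fm_x$. For a group, $I_x$ is the ideal of the orbit. For a Lie algebra, it is the set of $f$ such that $(uf)(x)=0$ for all $u$ in the enveloping algebra. It is then prime, being the kernel of a homomorphism to the dual of the enveloping algebra, which is a domain. In both cases $I_x$ is radical.

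Write $I_N$ for the ideal $I_x$ of the standard basis $x$ of $V_N$. Any frame in $V_N$ is the initial part of a $\GL_N$-translate of this basis, and passing to an initial part of a frame contracts its ideal. Therefore $I_N=I_{N+1} \cap P_N$, and
\begin{equation} \label{eq:sub}
\text{a support of $I_N$ is a support of $I_x$ for every frame $x$ in $V_N$.}
\end{equation}

\begin{proposition} \label{prop:fg-group}
If $H$ is a group and $I_x$ has finite height then $I_x$ is finitely generated.
\end{proposition}

\begin{proof}
Put $I=I_x$, and let $\fp \supset I$ be a prime of least height $c$. Since $I$ is radical and $\fp$ is finitely generated and minimal over $I$, there is $h \notin \fp$ with $h\fp \subset I$. Choose $y \in Hx$ with $h(y) \ne 0$. Then $I \subset \fp \subset \fm_y$, and so the image of $I$ in $\fm_y/\fm_y^2$ has dimension $\le c$. By invariance, this bound holds at every point of $Hx$.

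Define $X_U$ as in Lemma~\ref{lem:height}. The image of $Hx$ is dense in $X_U$, so it meets the smooth locus of $X_U$ in each component. Thus every component has codimension $\le c$. Let $n_j$ be the number of components of codimension $j$. If $U' \supset U$ and $X_{U'}$ is strictly smaller than the cylinder over $X_U$ then $(n_0, \ldots, n_c)$ drops in the lexicographic order. Taking $U$ to minimize this sequence, we see that $I \cap k[U]$ generates $I$.
\end{proof}

\subsection{Formal orbits}

Let $\cO_x=\prod_{d \ge 0} \Sym^d(V^n)^*$, regarded as the ring of formal functions at $x \in V^n$. It contains $P_n$ by Taylor expansion, and $\End(V)$ acts on it by derivations. A \emph{formal map} between vector spaces $M$ and $M'$, with base points, is a series of linear maps $\Sym^d(M) \to M'$ for $d \ge 1$. It is invertible if its linear term is, by the usual recursion. We need the following case of the formal Frobenius theorem.

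\begin{proposition} \label{prop:frob}
Let $\fg$ be a Lie subalgebra of $\End(V)$, and suppose $\fg x$ has finite codimension $c$ in $V^n$. There are $\tau_1, \ldots, \tau_c \in \cO_x$, vanishing at $x$, whose linear terms cut out $\fg x$ and which generate a $\fg$-stable ideal. The ideal $I_x$ has height $\le c$ and is finitely generated.
\end{proposition}

\begin{proof}
Write $V^n=\fg x \oplus C$, and choose a linear section $s \colon \fg x \to \fg$. The formal map $(a,b) \mapsto \exp(s(a))x+b$ from $\fg x \oplus C$ to $V^n$ is invertible. Let the $\tau_i$ be the $C$-coordinates of its inverse. A formal function $f$ lies in $(\tau_1, \ldots, \tau_c)$ if and only if $(s(a)^jf)(x)=0$ for all $a$ and all $j \ge 0$. Let $\fg_x$ be the annihilator of $x$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\fg)$ is spanned by $\fg_x U(\fg)$ and the elements $s(a)^j$. The condition is therefore that $(uf)(x)=0$ for all $u \in U(\fg)$. So $(\tau_1, \ldots, \tau_c)$ is stable, and it contains $I_x$.

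If $V_N^n$ contains $x$ and $C$, then $I_x$ vanishes on the smooth formal germ of codimension $c$ that the $\tau_i$ define in $V_N^n$. Now apply Lemma~\ref{lem:height} and Theorem~\ref{thm:ess}(b).
\end{proof}

\section{The support theorem} \label{s:support}

In this section, $H$ is an almost dense group or Lie algebra and $\delta=\delta_H$. By \S\ref{s:bg}, the ideal $I_x$ of an $n$-frame is radical, finitely generated, and of height $\le \delta(n)$. Our goal is the following result.

\begin{theorem}[Support theorem] \label{thm:support}
There is a space of variables $Y$ such that:
\begin{enumerate}
\item The algebra $k[Y]$ supports $I_x$ for every frame $x$.
\item The ideal $YP$ is $H$-stable, and $\dim Y_n \le \delta(n)$ for all $n$.
\item If $Y_n$ vanishes at the $n$-frame $x$ then $I_x=Y_nP_n$. This ideal is the largest finitely generated $H$-stable ideal contained in $(P_n)_+$.
\end{enumerate}
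\end{theorem}

The form $\omega$ in our main theorems is the one given by an isomorphism $\bS_{\usigma} \cong Y$. Part (c) shows that $YP$ depends only on $H$, and hence so do $\usigma$ and the isotropic subspaces.

\subsection{Minimal supports}

Let $I$ be a finitely generated radical ideal of $P_N$. Every finite support of $I$ contains one that is minimal under inclusion. Let $\Theta$ be the set of derivations of $P_N$ that preserve $gI$ for all $g \in \GL_N$, and let $\fn(I)$ be the largest $\Theta$-stable ideal contained in $(P_N)_+$. The next proposition is the key step. Its proof is an equivariant form of Zariski's lemma on derivations (see \cite{Li}).

\begin{proposition} \label{prop:min}
If $A=k[Y]$ is a minimal support of $I$ then $Y_NP_N=\fn(I)$.
\end{proposition}

\begin{proof}
By minimality, every constituent of $Y$ has at most $N$ rows. Let $Z$ be a complement and put $\fa=I \cap A_N$. The partial derivatives with respect to the variables in $Z_N$ belong to $\Theta$. So an element of $\fn(I)$ has all of its iterated $Z_N$-derivatives vanishing at the origin, and thus lies in $Y_NP_N$.

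It remains to show that $Y_NP_N$ is $\Theta$-stable. Let $\Theta'$ be the space of derivations of $A_N$ that preserve each $g\fa$. If we restrict an element of $\Theta$ to $A_N$ and expand it in monomials in $Z_N$, the coefficients lie in $\Theta'$. It therefore suffices to show that the constant term map $\Theta' \to Y_N^*$ is zero.

Suppose it is not. It is a map of algebraic $\GL_N$-representations. We can thus write $Y=W \oplus Y'$, with $W$ irreducible, and find an equivariant linear map $W_N^* \to \Theta'$, $w \mapsto X_w$, such that $X_w$ has constant term $w$. Considering scalar matrices, we see that $X_w$ is homogeneous of degree $-\deg W$. It is therefore locally nilpotent, and its flow on the affine space $Y_N^*$ preserves the zero locus $X$ of $\fa$. For $p \in Y_N^*$, let $w(p)$ be its component in $W_N^*$, and put
\[
\pi(p)=\exp(-X_{w(p)}) \cdot p.
\]
The map $\pi \colon Y_N^* \to Y_N^*$ is polynomial and $\GL_N$-equivariant, and $\pi^{-1}(X)=X$.

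For $u \in W_N$, the function $X_w(u)$ is the constant $w(u)$, and so $\pi^*u=0$. For $y \in Y'_N$, the function $X_w(y)$ has no constant term, and so $\pi^*y=y$ modulo $(A_N)_+^2$. The map $\pi^* \colon Y'_N \to A_N$ extends to a $\GL$-equivariant map $Y' \to A$, because of the bound on rows. Its image $Y''$ is a space of variables with $A=k[Y''] \otimes k[W]$. Now $X$ is the zero locus of $\pi^*(\fa) \subset k[Y''_N]$, and $\fa$ is radical. Thus $k[Y'']$ supports $I$, contrary to minimality.
\end{proof}

\begin{corollary} \label{cor:min}
All minimal supports $A=k[Y]$ of $I_N$ have the same space $\Sigma(A)$, which we denote $\Sigma^N$. The ideal $YP$ is $H$-stable. We have $\Sigma^N \subset \Sigma^{N+1}$, and $\dim \Sigma^N_n \le \delta(n)$ for all $n$.
\end{corollary}

\begin{proof}
The representation $Y$ is generated by $Y_N$. So $YP$ is generated by the $\GL$-translates of $\fn(I_N)$, which gives the first statement. If $H$ is a group then it normalizes $\Theta$, and if it is a Lie algebra then it acts through $\Theta$. In both cases it preserves $\fn(I_N)$, and therefore $YP$. A support of $I_{N+1}$ contains a minimal support of $I_N$, whence $\Sigma^N \subset \Sigma^{N+1}$. Finally, $Y_n$ vanishes at some $n$-frame $x$ by Lemma~\ref{lem:onto}. Then $Y_nP_n \subset I_x$, and we compare heights.
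\end{proof}

\subsection{Compatible supports}

The minimal supports of $I_N$ are not unique, and a given one need not extend to a minimal support of $I_{N+1}$. We now show that this problem disappears in each degree for large $N$.

Put $\Sigma=\bigcup_N \Sigma^N$, and fix $d$. Since $\Sigma_d$ is finite dimensional, $\Sigma_{\le d}$ has finite length. In this subsection we only consider $N$ large enough that $\Sigma^N_{\le d}=\Sigma_{\le d}$. Define
\[
\cS_N(d)=\{ A_{\le d} : \text{$A$ is a minimal support of $I_N$} \}.
\]
If $N' \ge N$ then a minimal support $A'$ of $I_{N'}$ contains a minimal support $A''$ of $I_N$, and $A'=A'' \otimes k[W]$ with $W$ in degrees $>d$. Hence $\cS_{N'}(d) \subset \cS_N(d)$.

\begin{proposition} \label{prop:ML}
The set $\cS_N(d)$ is independent of $N$ for $N \gg 0$.
\end{proposition}

\begin{proof}
We break the argument into two steps.

\textit{Step 1: a numerical invariant.} Let $A$ be a finite support of $I_N$ and put $\fa=I_N \cap A$. Say that a $\GL$-equivariant derivation $A \to A \otimes \bS_{\mu}$ is \emph{$N$-tangent} if it maps $\fa$ into $\fa \otimes \bS_{\mu}(k^N)$. Let $T(A,N)$ be the direct sum, over $1 \le |\mu| \le d$, of the spaces of restrictions of such derivations to $A_{\le d}$. This is a finite dimensional vector space.

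Two minimal supports of $I_N$ have a common complement $Z$. Both map isomorphically to $P/ZP$, and in both cases $\fa$ maps onto the image of $I_N$. So the number $t_N=\dim T(A,N)$ is the same for all minimal supports $A$.

Let $A'' \subset A'$ be as above. We have
\begin{equation} \label{eq:T}
T(A',N') \subset T(A',N)=T(A'',N).
\end{equation}
The inclusion holds because $I_N=I_{N'} \cap P_N$. For the equality, one extends a derivation of $A''$ by zero on $W$, or restricts a derivation of $A'$ and sets $W$ to zero. Neither operation has any effect in degrees $\le d$. It follows that $t_N$ is non-increasing, and so is eventually constant.

\textit{Step 2: moving one support to another.} Suppose $N' \ge N$ and $t_{N'}=t_N$, so that equality holds in \eqref{eq:T}. Let $A$ be any minimal support of $I_N$. We show that $A_{\le d}$ belongs to $\cS_{N'}(d)$.

Let $Z'$ be a complement for $A'$. Then $Z=W \oplus Z'$ is a complement for both $A''$ and $A$. Let $\chi$ be the automorphism of $P$ that fixes $Z$ pointwise and restricts to the isomorphism $A'' \cong P/ZP \cong A$. It is $\GL$-equivariant and preserves $I_N$. The map $\chi-1$ raises the order of vanishing in the variables $Z$, and so it is locally nilpotent. Thus $D=\log \chi$ is an equivariant derivation of $P$. It kills $Z$, preserves $I_N$, and maps $A''$ into $A'' \otimes k[Z]_+$.

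Decompose $k[Z]_+$ into irreducible representations $M_i$. The restriction of $D$ to $A''$ is a finite sum of $N$-tangent derivations $D_i \colon A'' \to A'' \otimes M_i$. In degrees $\le d$ only those $M_i$ of degree $\le d$ contribute, and these are contained in $k[Z']$. For each of them, the equality in \eqref{eq:T} gives an $N'$-tangent derivation $D'_i \colon A' \to A' \otimes M_i$ that agrees with $D_i$ in degrees $\le d$. Let $D'$ be the sum of the $D'_i$, extended by zero on $Z'$. It is a locally nilpotent equivariant derivation of $P$ that preserves $I_{N'}$ and agrees with $D$ on $P_{\le d}$. Hence $\exp(D')(A')$ is a minimal support of $I_{N'}$, and its part of degree $\le d$ is $\chi(A''_{\le d})=A_{\le d}$.
\end{proof}

\subsection{Proof of the support theorem}

Let $\cS(d)$ be the eventual value of $\cS_N(d)$. It is non-empty, and truncation $\cS(d+1) \to \cS(d)$ is surjective. Choose a compatible sequence of elements of these sets, and let $A$ be its union. In each bounded range of degrees $A$ agrees with a coordinate subalgebra. Thus $A=k[Y]$ is a coordinate subalgebra, and $\Sigma(A)=\Sigma$.

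Given $N$, choose $d$ so that $\Sigma^N$ lies in degrees $\le d$. For some $N' \ge N$, there is a minimal support $A'$ of $I_{N'}$ with $A'_{\le d}=A_{\le d}$. It contains a minimal support of $I_N$, which is generated in degrees $\le d$ and so lies in $A$. With \eqref{eq:sub}, this proves (a). Statement (b) can be checked in bounded degrees, where it follows from Corollary~\ref{cor:min}.

If $Y_n$ vanishes at $x$ then $I_x \supset Y_nP_n$ by (b). Equality follows from (a), since $Y_n$ generates a maximal ideal of $A_n$. Finally, let $J \subset (P_n)_+$ be stable and finitely generated. By Lemma~\ref{lem:onto}, there is a frame $x$ at which both $Y_n$ and $J$ vanish. Then $J \subset I_x=Y_nP_n$. This proves (c). \qed

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The ideal $I_x$ is generated by functions of $y^*\omega$, which gives (a). The zero locus of $Y_n$ is $G$-stable, which gives (b). The height of $I_x$ is at most $\dim Y_n$, with equality for isotropic frames. Such frames exist by Lemma~\ref{lem:onto}, and (c) follows.
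\end{proof}

\section{The density theorem} \label{s:lie}

In this section, we prove Theorem~\ref{thm:lie}. Let $\fg$ be almost dense, let $A=k[Y]$ be as in Theorem~\ref{thm:support}, and let $Z$ be a complement.

\subsection{Differential forms}

Consider one-forms $\alpha=\sum_u a_u \, du$, where the sum is finite, $u$ runs over the variables of $P_m$, and $a_u \in P_m$. We say that $\alpha$ \emph{annihilates} $\xi \in \End(V)$ if $\sum_u a_u \, \xi(u)=0$. Let $\Delta_m$ be the module of one-forms that annihilate $\fg$ and are defined over $A_m$, meaning that both the $u$ and the $a_u$ belong to $A_m$.

\begin{lemma} \label{lem:forms}
Suppose $\alpha$ annihilates $\fg$. Then $a_u=0$ for all $u \in Z_m$. When $\alpha$ is expanded in monomials in $Z_m$, each coefficient belongs to $\Delta_m$.
\end{lemma}

\begin{proof}
Write points of $V^{2m}$ as pairs $(v,w)$ of elements of $V^m$. Let $J \subset P_{2m}$ be the ideal of
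\[
T=\{ (v, \xi v) : v \in V^m, \ \xi \in \fg \}.
\]
For $\eta \in \fg$, the derivative of $(v,\xi) \mapsto (v, \xi v)$ in the direction $(\eta v, [\eta,\xi])$ is $(\eta v, \eta \xi v)$. It follows that $J$ is $\fg$-stable. The set $T$ contains a frame, since $\fg v$ has finite codimension when $v$ is a frame. As $T$ is a polynomial image of a vector space, its frames are Zariski dense in it. Hence $J$ is the intersection of the ideals $I_p$ over the frames $p \in T$, and so $A$ supports $J$.

Grade $P_{2m}$ by degree in $w$. The ideal $J$ is homogeneous and has no non-zero element of degree~0. It is therefore contained in the ideal generated by the variables in $Y_{2m}$ of positive degree.

Let $\epsilon \in \mathfrak{gl}_{2m}$ be the polarization operator, given on $P_m$ by $(\epsilon f)(v,w)=df_v(w)$. It maps $Y_m$ and $Z_m$ injectively into the degree one parts of $Y_{2m}$ and $Z_{2m}$. Our hypothesis says that $\sum_u a_u \, \epsilon u$ belongs to $J$. Setting the positive degree variables in $Y_{2m}$ to zero gives $\sum_{u \in Z_m} a_u \, \epsilon u=0$. These $\epsilon u$ are algebraically independent over $P_m$, and so the first statement follows. The second holds because $J=(J \cap A_{2m}) \otimes k[Z_{2m}]$.
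\end{proof}

\subsection{Formal invariants}

Fix an $n$-frame $x$. Let $c$, $C$, and $\tau_1, \ldots, \tau_c$ be as in Proposition~\ref{prop:frob} and its proof. Extend $x$ to an $m$-frame $z$ whose span $F$ satisfies $C \subset F^n$. We regard $\cO_x$ as a subring of $\cO_z$.

\begin{lemma} \label{lem:inv}
The ideal of $\cO_z$ generated by the $\tau_i$ is generated by $\fg$-invariant elements $\phi_1, \ldots, \phi_c$.
\end{lemma}

\begin{proof}
Choose $a_0, \ldots, a_c \in \Hom(k^n,k^m)$ such that $a_0$ is the standard inclusion and $za_1, \ldots, za_c$ is a basis of $C$. The map
\[
V^m \times k^c \to V^n, \qquad (v,t) \mapsto v \circ (a_0+t_1a_1+\cdots+t_ca_c)
\]
sends $(z,0)$ to $x$. It is $\fg$-equivariant, with $\fg$ acting trivially on $k^c$. The pull-backs of the $\tau_i$ thus generate a stable ideal of $\cO_z[[t_1, \ldots, t_c]]$. Their Jacobian with respect to $t$ is invertible, so this ideal is generated by elements $t_i-\phi_i$ with $\phi_i \in \cO_z$. For $\xi \in \fg$, the element $\xi \phi_i$ belongs both to the ideal and to $\cO_z$, and so it vanishes. Setting $t=0$ shows that the $\phi_i$ and the $\tau_i$ generate the same ideal.
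\end{proof}

\begin{lemma} \label{lem:finite}
There is a finite set $U$ of variables of $P_m$, containing those of $Y_m$, with the following property. If $B=k[U]$ and $\widehat{B}$ is its completion at $z$, then the natural map $\widehat{B} \otimes_B P_m \to \cO_z$ is injective, and each $\phi_i$ belongs to $\widehat{B}$.
\end{lemma}

\begin{proof}
Write $\phi_i(z+w)=\sum_d \phi_{i,d}(w)$ with $\phi_{i,d} \in P_m$ homogeneous of degree $d$. The annihilator $\fg_z$ of $z$ acts linearly on $w$. So each $\phi_{i,d}$ belongs to the ring $R \subset P_m$ of $\fg_z$-invariants.

Choose $z' \in V^m$ such that $(z,z')$ is a frame. Then $\fg_z z'$ has a finite dimensional complement $C'$ in $V^m$. For a linear section $s \colon \fg_z z' \to \fg_z$, the formal map $(a,b) \mapsto \exp(s(a))(z'+b)$ is invertible. It follows that an element of $R$ is determined by its restriction to $z'+C'$. Thus $R$ has finite transcendence degree. A transcendence basis involves only a finite set $U$ of variables, and $k[U]$ is algebraically closed in $P_m$. Therefore $R \subset k[U]$.

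Add the variables of $Y_m$ to $U$. Then enlarge $U$ until $B=k[U]$ is stable under the directional derivative $\partial_z$. This takes finitely many steps, since $\partial_z$ lowers degrees. Now $B$ is stable under translation by $\pm z$. This translation identifies $\widehat{B}$ with the product of the graded pieces of $B$, and $\cO_z$ with the product of the graded pieces of $P_m$. Both assertions follow, as $P_m$ is a polynomial ring over $B$ on homogeneous generators.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lie}}

Let $\phi$ be one of the $\phi_i$, viewed as a power series in the functions $u-u(z)$ for $u \in U$. By invariance and Lemma~\ref{lem:finite}, we have
\[
\sum_{u \in U} \frac{\partial \phi}{\partial u} \, \xi(u)=0 \qquad \text{in $\widehat{B} \otimes_B P_m$, for all $\xi \in \fg$.}
\]
Expanding in the variables outside $U$, this is a system of linear equations for $d\phi$ with coefficients in $B$. Since $B$ is noetherian and $\widehat{B}$ is flat over $B$, each solution over $\widehat{B}$ is a linear combination of solutions over $B$. By Lemma~\ref{lem:forms}, we conclude that
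\begin{equation} \label{eq:dphi}
d\phi \in \widehat{B} \cdot \Delta_m.
\end{equation}
In particular, modulo the square of the maximal ideal of $\cO_z$, we have
\[
\phi=\sum_y b_y \, (y-y(z)),
\]
where $y$ runs over the variables in $Y_m$ and $b_y \in k$.

We claim that $b_y=0$ unless $y \in Y_n$. Given $f \in \cO_z$ vanishing at $z$, project each homogeneous term of $f(z+w)$ to $Q_m/Q_n$. This operation kills the square of the maximal ideal. It also kills the $\tau_i$, whose terms lie in $P_n$. It therefore kills $\phi$. It kills $y-y(z)$ for $y \in Y_n$ as well. For the remaining $y$, the top term of $y(z+w)$ is $y(w)$, and these elements are linearly independent in $Q_m/Q_n$. Considering those of largest degree with $b_y \ne 0$ proves the claim.

Thus the linear term of each $\phi_i$ is a combination of the differentials $dy_x$ with $y \in Y_n$. By Lemma~\ref{lem:inv}, these linear terms cut out $\fg x$. Hence $\fg x$ contains the common kernel of the $dy_x$, which is the space of infinitesimal isometries of the span of $x$. This proves (a), and shows that $\delta_{\fg}(n) \le \dim Y_n$. The opposite inequality is in Theorem~\ref{thm:support}(b), so (c) holds. Statement (b) holds because $\fg$ maps $Y_n$ into $Y_nP_n$. \qed

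\medskip

The proof also shows that $\overline{\fg}$ is determined by algebraic equations on the space of $\usigma$-forms.

\begin{corollary}
An operator $\xi \in \End(V)$ belongs to $\overline{\fg}$ if and only if it is annihilated by $\Delta_m$ for all $m$.
\end{corollary}

\begin{proof}
If $\xi$ is annihilated by $\Delta_m$ then $\xi x \in \fg x$ by \eqref{eq:dphi}. The converse is clear.
\end{proof}

\section{Representation theory} \label{s:rep}

In this section, we prove Theorem~\ref{thm:rep}. Let $H$, $Y$, and $\omega$ be as in \S\ref{s:support}, and fix $d$.

\subsection{Comparison with the generalized stabilizer}

Let $\omega'$ consist of the components of $\omega$ of degree $\le d$. There are finitely many of these, and $\omega'$ has dense $\GL$-orbit since it is non-degenerate. Let $\Gamma(n)$ be the set of $g \in \GL$, now acting on $V$, such that $g^*\omega'$ and $\omega'$ agree on $V_n$. The system $\Gamma=\{\Gamma(n)\}$ is the generalized stabilizer of $\omega'$. A subspace $M$ of $V^{\otimes a}$ is a $\Gamma$-subrepresentation if for each $u \in M$ we have $\Gamma(n)u \subset M$ for some $n$. We use the following results of \cite[\S\S 4.2, 4.3, 5.4, 8.2, 8.4]{Sn}:
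\begin{itemize}
\item Each $V^{\otimes a}$ has finite length as a $\Gamma$-representation.
\item Contractions with components of $\omega'$ are maps of $\Gamma$-representations.
\item For $|\lambda| \le d$, the space $L_{\lambda}$ is a simple $\Gamma$-representation with endomorphism ring $k$.
\end{itemize}

\begin{proposition} \label{prop:gamma}
For $a \le d$, every $H$-submodule $M$ of $V^{\otimes a}$ is a $\Gamma$-subrepresentation.
\end{proposition}

\begin{proof}
Let $u \in M$, and choose $n$ with $u \in V_n^{\otimes a}$. For a functional $\ell$ on $V^{\otimes a}$ that kills $M$, define $f_{\ell} \in P_n$ by $f_{\ell}(x)=\ell(x^{\otimes a}u)$. These functions form an $H$-stable space and vanish at the standard frame, so they lie in $I_n$. By Theorem~\ref{thm:support}(a), $f_{\ell}$ becomes zero when the variables in $Y_n$ are given their values at the standard frame. It does not involve variables of degree $>d$. Thus $\ell(gu)=0$ for all $g \in \Gamma(n)$ and all $\ell$, and so $\Gamma(n)u \subset M$.
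\end{proof}

\subsection{Proof of Theorem~\ref{thm:rep}}

Statement (a) is now immediate. The multilinear part of $P_d$ is $(V^{\otimes d})^*$, and its intersection with the stable ideal $YP$ is the annihilator of $V^{[d]}$. Thus $V^{[d]}$ is $H$-stable, and (b) follows.

To prove (c), we introduce a filtration. Give a variable in $Y$ of degree $j \le d$ the \emph{order} $d+1-j$, and give all other variables order~0. Let $F^s \subset P$ be spanned by the monomials of order $\ge s$. This is a sum of products of the stable ideals $Y_{\le j}P$, and so it is stable. If $y \in Y$ has degree $j$, then $H$ maps $y$ into $Y+Y_{\le j-1}P$. We therefore have an $H$-equivariant isomorphism
\[
\operatorname{gr}_F(P)=\Sym(Y_{\le d}) \otimes P/Y_{\le d}P,
\]
where $H$ acts on $Y_{\le d}$ through its finite dimensional multiplicity spaces.

For $S \subset \{1, \ldots, d\}$, let $A^s_S$ be the part of $\Sym(Y_{\le d})$ that has order $s$ and is multilinear in the vectors indexed by $S$. It is a finite dimensional $H$-module. Multiplication by its elements is the transpose of a contraction map
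\[
c^s_S \colon V^{\otimes d} \to (A^s_S)^* \otimes V^{\otimes (d-|S|)}.
\]
Let $K^s$ be the common kernel of the $c^{s'}_S$ with $s' \ge s$. Its annihilator is the multilinear part of $F^s$. So the $K^s$ form a finite filtration of $V^{\otimes d}$ by $H$-submodules. Dualizing the multilinear part of the formula for $\operatorname{gr}_F(P)$, we see that the $c^s_S$ induce an isomorphism of $H$-modules
\begin{equation} \label{eq:gr}
K^{s+1}/K^s \cong \bigoplus_S (A^s_S)^* \otimes V^{[d-|S|]}.
\end{equation}
This is also an isomorphism of $\Gamma$-representations, with $\Gamma$ acting trivially on the first factors. By Proposition~\ref{prop:gamma}, every $H$-submodule of $(A^s_S)^* \otimes L_{\lambda}$ is thus of the form $\rho \otimes L_{\lambda}$ for a subspace $\rho$, which must be $H$-stable. This proves (c).

For (d), let $h$ be the length of $Y$. The simple constituents of $A^s_S$ occur in tensor powers, of degree at most $d$, of an $h$-dimensional module. Up to a factor $e^{O(d)}$, the length of $V^{\otimes d}$ is therefore the sum over $s$ and $S$ of $\dim A^s_S$ times the length of $V^{[d-|S|]}$. The length of $V^{[a]}$ is $\sum_{\lambda \vdash a} \dim S^{\lambda}=(a!)^{1/2}e^{O(a)}$. The number $\sum_s \dim A^s_S$ counts partitions of $S$ into blocks of sizes $|\sigma_i|$, with a bounded number of labels on each block. It is at most $(|S|!)^{1-1/r}e^{O(|S|)}$, and this order is attained when $r$ is one of the $|\sigma_i|$ and divides $|S|$. The estimate follows. \qed

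\section{Examples and applications} \label{s:app}

In this section, we show that all finite types occur, and prove the remaining results from the introduction.

\subsection{Examples}

Let $\usigma$ be finite. By \cite[Theorem~A]{HS1}, there is a non-degenerate $\usigma$-form $\omega$ on $V$, unique up to isomorphism, for which every isometry between finite dimensional subspaces extends to an automorphism. This is the space $V_{\usigma}$. Equivalently, it has the following extension property: if $E \subset E'$ are finite dimensional spaces with compatible $\usigma$-forms then every embedding of $E$ into $V_{\usigma}$ extends to $E'$.

\begin{proposition} \label{prop:exist}
For each $n$-frame $x$, the space $\fg_{\usigma}x$ consists of all infinitesimal isometries, and has codimension $\dim \bS_{\usigma}(k^n)$. Both $\fg_{\usigma}$ and $G_{\usigma}$ are almost dense of type $\usigma$.
\end{proposition}

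\begin{proof}
The components of $\omega$ span a space of variables $Y \cong \bS_{\usigma}$ (see \cite[\S 4]{DS}). Let $(x,v)$ be an $(n+1)$-frame, and let $Y^+ \subset Y_{n+1}$ be the part of positive degree in the last vector. Polarizing in this vector embeds $Y^+$ into the part of $Y_{n+2}$ that is linear in the new vector. By the extension property, the map
\[
V \to (Y^+)^*, \qquad u \mapsto \big( y \mapsto dy_{(x,v)}(0,u) \big)
\]
is thus surjective. By induction, the differentials of a basis of $Y_n$ are independent at every frame. Moreover, every infinitesimal isometry on the span of $x$ extends to the span of $(x,v)$, and so, step by step, to an element of $\fg_{\usigma}$. This proves the first statement.

The orbits of $G_{\usigma}$ on frames are the fibers of $x \mapsto x^*\omega$, which have codimension $\dim Y_n$ by Lemma~\ref{lem:onto}. In both cases $Y_nP_n$ is a stable prime of height $\delta(n)$, and so it is the ideal of Theorem~\ref{thm:support}(c).
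\end{proof}

\begin{example} \label{ex:harmonic}
Let $(l,q,c)$ be the linear, quadratic, and cubic forms on $V_{[(1),(2),(3)]}$. Both $(V,q,c)$ and $(V,q,c+ql)$ have the extension property, and so they are isomorphic. Let $G$ be the group of automorphisms of $V$ that fix $q$ and preserve $c+qV^*$. It contains $\Aut(V,q,c)$ and permutes the subspaces on which $q$ and $c$ vanish. Thus it is almost dense of type $[(2),(3)]$. However, it contains an element taking $c$ to $c+ql$. Since the only cubic forms fixed by $\Aut(V,q,c)$ are the multiples of $c$, the group $G$ fixes no non-zero cubic form.
\end{example}

\subsection{The classical Lie algebras}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
The function $\delta_{\fg}$ is non-decreasing, so $\fg$ is almost dense. Its type contains no partition of size one, as otherwise $V^{[1]}$ would be a non-zero proper submodule. By Theorem~\ref{thm:lie}(c), it contains no partition of size $\ge 3$ and at most one of size two. If it is empty then $\overline{\fg}=\End(V)$. Otherwise $\omega$ is a symmetric or alternating bilinear form. Since $YP$ is stable, $\fg$ preserves the line spanned by $\omega$. The radical of $\omega$ is then a submodule, and so it vanishes. Theorem~\ref{thm:lie}(a) gives $\Der(V,\omega) \subset \overline{\fg} \subset \Der(V,\omega) \oplus k$.
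\end{proof}

\subsection{Ideals}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $\fh$ be an ideal of $\fg$ containing a non-scalar operator. Let $x$ be an $n$-frame with span $E$, and let $\xi \in \fh$. Identify $V^n$ with $V \otimes k^n$ and write
\[
\xi x=\sum_{i=1}^r v_i \otimes a_i \pmod{E \otimes k^n},
\]
where the $v_i$ are independent modulo $E$ and the $a_i$ are independent. Let $U_{\xi}$ be the span of the $a_i$. For $\eta \in \fg_x$, we have $[\eta,\xi]x=\sum_i \eta v_i \otimes a_i$. Hence $\fh x$ contains a subspace of $V \otimes U_{\xi}$ of codimension $\le \delta_{\fg}(2n)$.

Taking $n=1$ and $\xi$ non-scalar, we find a vector $v$ for which $\fh v$ is infinite dimensional. The vectors $v$ for which $\fh v$ is finite dimensional form a $\fg$-submodule, which must therefore be zero. So, for any frame $x$, no non-zero vector of $E$ is mapped into $E$ by all of $\fh$. This means that the $U_{\xi}$ span $k^n$. Consequently $\delta_{\fh}(n) \le n\delta_{\fg}(2n)$, and $\fh$ is almost dense.

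Let $\fn$ and $\fn'$ be the ideals of $P_n$ attached to $\fg$ and $\fh$ by Theorem~\ref{thm:support}(c). Clearly $\fn \subset \fn'$. For $\eta \in \fg$, the ideal $\fn'+\eta \fn'$ is $\fh$-stable, finitely generated, and contained in $(P_n)_+$. It thus equals $\fn'$. So $\fn'$ is $\fg$-stable, and $\fn'=\fn$. The types therefore agree.

Now let $\fg=\fg_{\usigma}$ be as in the statement. It contains no non-zero scalars, and it acts irreducibly by Theorem~\ref{thm:rep}(b). For a non-zero ideal $\fh$, the codimension of $\fh x$ is at most $\dim \bS_{\usigma}(k^n)$. By Proposition~\ref{prop:exist}, this forces $\fh x=\fg x$ for every frame $x$.
\end{proof}

\subsection{Strictly minimal groups}

For $S \subset V^n$ and $x \in S$, let $T_xS \subset V^n$ be the common kernel of the differentials at $x$ of the polynomial functions vanishing on $S$.

\begin{lemma} \label{lem:tangent}
Let $G \subset \Aut(V)$. If $T_x(Gx)$ has finite codimension $c$ then $I_x$ has height $\le c$.
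\end{lemma}

\begin{proof}
Choose $f_1, \ldots, f_c \in I_x$ and $u_1, \ldots, u_c \in V^n$ such that the matrix $(\partial_{u_i}f_j)$ is invertible at $x$. For $w \in V^n$ and $f \in P_n$, let $\theta_w(f)$ be the Jacobian determinant of $(f_1, \ldots, f_c, f)$ in the directions $(u_1, \ldots, u_c, w)$. The derivation $\theta_w$ kills each $f_j$. It preserves $I_x$, since the differentials of $I_x$ have rank $c$ at every point of $Gx$. For $N \gg 0$, the $f_j$ cut out a smooth germ of codimension $c$ at $x$ in $V_N^n$, and the $\theta_w$ with $w \in V_N^n$ span its tangent bundle. Elements of $I_x$ thus vanish to infinite order along this germ, and so vanish on it. Now apply Lemma~\ref{lem:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:olig}]
Let $E$ be finite dimensional, let $v \notin E$, and put $S=G_Ev$. We claim that $T_vS$ has finite codimension. This space is stable under $G_{E+kv}$. So if the claim fails then it has dimension at most $t=\dim E+1$, and the same is true at every point of $S$. The Zariski closure of $S \cap V_N$ then has dimension $\le t$ for each $N$.

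The span $V'$ of $S$ has finite codimension in $V$. As $G_E$ is linearly oligomorphic, $V'=G_EF$ for some finite dimensional $F \subset V'$. The space $F$ lies in the span of $s$ elements of $S$, for some $s$, and so every element of $V'$ is a linear combination of $s$ elements of $S$. Thus $V'$ is covered by countably many varieties of dimension $\le s(t+1)$. This is impossible over an uncountable field, which proves the claim.

Let $x$ be an $n$-frame, and let $E_i$ be the span of the $x_j$ with $j \ne i$. Then $T_x(Gx)$ contains $\bigoplus_i T_{x_i}(G_{E_i}x_i)$, and so it has finite codimension. By Lemma~\ref{lem:tangent} and Proposition~\ref{prop:fg-group}, $I_x$ is finitely generated.

Finally, given $n$, choose $N$ such that every $n$-frame has a translate in $V_N$. Let $k[Y]$ be a finite support of $I_N$. By \eqref{eq:sub}, we have $\delta_G(n) \le \dim Y_n$. Thus $G$ is almost dense.
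\end{proof}

\end{document}
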